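\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\mi}{\mathbf{i}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\meas}{\operatorname{meas}}

\title{A short proof of the KAM theorem for the high-dimensional nonlinear quantum harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}: We give a short proof of the KAM theorem of Liu, Qi and Shi for Hamiltonians with multiple normal frequencies, and of its application to the nonlinear quantum harmonic oscillator on $\mathbb{R}^d$. The homological equation is solved by one integral formula along the flow of the normal form. Off-diagonal weights on the Hessian then become unnecessary, and the iteration rests on a single inequality for Poisson brackets. The hypotheses are weaker and the estimates sharper than the original ones. We also make explicit a condition on the lowest normal frequencies without which the theorem fails.

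\section{Introduction}
The subject of this paper is the equation
\begin{equation}\label{nls}
\mi u_t+Tu+M_\rho u+\varepsilon|u|^{2p}u=0,\qquad T=-\Delta+|x|^2,\quad x\in\mathbb{R}^d,\quad d\ge2,
\end{equation}
with $p$ a positive integer, $\varepsilon>0$ small, and $M_\rho$ a multiplier in the Hermite basis. It is a Hamiltonian system, $\dot u=\mi\,\partial H/\partial\bar u$, for
\[
H=\int_{\mathbb{R}^d}\Big((Tu+M_\rho u)\bar u+\frac{\varepsilon}{p+1}|u|^{2p+2}\Big)dx .
\]
Liu, Qi and Shi \cite{LQS} proved that \eqref{nls} has quasi-periodic solutions for most $\rho$, as a consequence of an abstract KAM theorem. We give a simpler proof of both results.

KAM theory for partial differential equations began in one space dimension with Kuksin \cite{K} and Wayne \cite{W}; see also P\"oschel \cite{P}. In higher dimension the normal frequencies have unbounded multiplicities. On tori, Bourgain \cite{B} constructed quasi-periodic solutions, and Eliasson and Kuksin \cite{EK} obtained a normal form around them as well. For the harmonic oscillator, Gr\'ebert and Thomann \cite{GT} treated $d=1$, and Gr\'ebert \cite{G} treated $d=2$ with a regularizing nonlinearity. Gr\'ebert and Paturel dealt with the Klein--Gordon equation on spheres \cite{GP1} and with the linear oscillator in every dimension \cite{GP2}.

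In \cite{GP1,GP2,LQS} the homological equation is solved one matrix block at a time. The quadratic part of the solution must be a bounded operator on the phase space, and this has to be recovered from bounds on its blocks. For that purpose the Hessians carry an off-diagonal weight. The norm used in \cite{LQS} is
\begin{equation}\label{old}
|A|_{s,\beta}=\sup_{i,j}\,(i\wedge j)^\beta w(i,j)^s\|A_i^j\|,\qquad w(i,j)=1+\frac{|i-j|}{\sqrt{i\wedge j}},
\end{equation}
where $i\wedge j=\min\{i,j\}$. Much of that proof is spent on preserving this weight. It needs several product and mapping estimates, a smoothing property of the Hamiltonian flows, and a decrease of $\beta$ at every step.

We avoid splitting the equation into blocks. By Cauchy's estimate, the Hessian of the perturbation is already a bounded operator. The flow $\phi^\tau$ of the normal form $h$ acts on it by unitary conjugation. If $R$ has no frequency in $(-\kappa,\kappa)$ along this flow, then $\{h,S\}+R=0$ is solved by
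\begin{equation}\label{idea}
S=-\int_{\mathbb{R}}\chi(t)\int_0^{t/\kappa}R\circ\phi^\tau\,d\tau\,dt,
\end{equation}
where $\chi$ is a fixed Schwartz function. So $S$ inherits the operator bound and the block bounds of $R$ at once, whatever the multiplicities are. We can therefore drop $w$ and ask only that $\|A_i^j\|\le C(ij)^{-\beta/2}$. Tensor products of gradients, which are the main obstacle in \cite{LQS}, satisfy this condition trivially. Compositions with flows are then estimated by Lie series, and $\beta$ stays fixed. The small divisor lemma \cite[Lemma 4.3]{GP2} used in \cite{LQS} is not needed.

The ingredients have earlier sources. The weight $(ij)^{\beta/2}$, combined with a gain of $1+|i-j|$ in the homological equation, is the method of \cite{GT} for simple frequencies. Block versions of it appear in \cite{G} and, for linear equations, in \cite{LW}. Formula \eqref{idea} is a Hamiltonian form of the Fourier integral solution of $AX-XB=Y$ due to Bhatia, Davis and McIntosh \cite{BDM}. Similar time averages occur in quasi-adiabatic continuation \cite{HW}. We keep the domain from shrinking to the torus by solving a triangular system, as in Kolmogorov's scheme and in \cite{EK,EGK}. Defining the iteration for all parameters by means of a cut-off is also a known device; see for example \cite{BBHM}. The count of resonances follows \cite{P,G,LQS}. Our contribution is to apply \eqref{idea} to the whole homological equation, and to show that this removes the need for the structure \eqref{old}.

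The paper is arranged as follows. Section 2 states the abstract theorem, compares it with that of \cite{LQS}, and applies it to \eqref{nls}. Section 3 contains three elementary matrix inequalities. Section 4 estimates Poisson brackets and flows. Sections 5, 6 and 7 contain the KAM step, the iteration and the measure estimate. The Appendix proves the bound on Hermite functions used in the application.

\section{Main results}
\subsection{An abstract KAM theorem}
We mostly use the notation of \cite{LQS}. Let $\mathfrak{L}=\{(j,\iota):j\ge1,\ 1\le\iota\le d_j\}$, where $d_j\le c^*j^{d^*}$ and $c^*,d^*>0$. A sequence $\zeta=(\zeta_{j,\iota})_{\mathfrak L}$, with $\zeta_{j,\iota}=(p_{j,\iota},q_{j,\iota})\in\mathbb{C}^2$, is divided into blocks $\zeta_j\in\mathbb{C}^{2d_j}$ with Euclidean norm $|\zeta_j|$. The space $Y_s$ has the norm $\|\zeta\|_s^2=\sum_jj^{2s}|\zeta_j|^2$. The pairing $\la\cdot,\cdot\ra$ is bilinear, and $J(p,q)=(-q,p)$ at each site. For a matrix $A$ with blocks $A_i^j:\mathbb{C}^{2d_j}\to\mathbb{C}^{2d_i}$ of operator norm $\|A_i^j\|$, put
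\begin{equation}\label{new}
|A|_\beta=\sup_{i,j\ge1}\,(ij)^{\beta/2}\|A_i^j\|.
\end{equation}

Vectors in $\mathbb{C}^n$ carry the maximum norm, and integer vectors the $\ell^1$ norm. Set $\|(\theta,r,\zeta)\|_s=\max\{|\theta|,|r|,\|\zeta\|_s\}$ and
\[
\Oc^s(\sigma,\mu)=\{(\theta,r,\zeta)\in(\mathbb{C}^n/2\pi\mathbb{Z}^n)\times\mathbb{C}^n\times Y_s:\ |\Im\theta|<\sigma,\ |r|<\mu^2,\ \|\zeta\|_s<\mu\}.
\]
The symplectic form is $dr\wedge d\theta+dp\wedge dq$. Hamiltonian vector fields and Poisson brackets are
\[
X_g=(\nabla_rg,-\nabla_\theta g,J\nabla_\zeta g),\qquad\{f,g\}=df(X_g).
\]

The parameter $\rho$ ranges over a compact set $\D\subset\mathbb{R}^n$. For any norm $\|\cdot\|$, write
\[
\|u\|^{\D}=\max\Big\{\sup_\rho\|u(\rho)\|,\ \sup_{\rho\ne\rho'}\frac{\|u(\rho)-u(\rho')\|}{|\rho-\rho'|}\Big\}.
\]
For a family $f(\cdot\,;\rho)$ of holomorphic functions on $\Oc^s(\sigma,\mu)$, define
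\begin{equation}\label{norm}
[f]=\sup_{\Oc^s(\sigma,\mu)}\max\big\{|f|^{\D},\ \mu\|\nabla_\zeta f\|_s^{\D},\ \mu^2|\nabla^2_\zeta f|_\beta^{\D}\big\}.
\end{equation}
We call $f$ real if it is real for real arguments.

A matrix is on normal form if it is real, symmetric, block diagonal and commutes with $J$. A Hamiltonian
\[
h=\la\omega(\rho),r\ra+\tfrac12\la\zeta,A(\rho)\zeta\ra
\]
is on normal form if $\omega$ is real and $A$ is on normal form. In the variables $z=(p+\mi q)/\sqrt2$, the block $A_j^j$ then acts as a Hermitian matrix. Its eigenvalues $\Omega_{j,1}\le\dots\le\Omega_{j,d_j}$ are the normal frequencies.

\begin{thm}\label{main}
Let $0<\beta\le2s$ and $0<\sigma,\mu\le1$. Suppose that $h$ is on normal form and that the following hold.

\textbf{(A1)} $|\omega|^{\D}\le M_\omega$, and $|\rho-\rho'|\le L|\omega(\rho)-\omega(\rho')|$ for $\rho,\rho'\in\D$.

\textbf{(A2)} $A=\Lambda+\tilde A$, where $\Lambda_j^j=\lambda_jI$, $\lambda_j=b_1j+b_0$, $b_1>0$, $b_0+b_1>0$, and
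\[
|\tilde A|_\beta^{\D}\le M_\Omega,\qquad 0<M_\Omega<\min\Big\{\frac{b_1}8,\frac1{12L}\Big\}.
\]

\textbf{(A3)} $f$ is real and holomorphic on $\Oc^s(\sigma,\mu)$, with $[f]\le\varepsilon$.

There is $\varepsilon^*>0$, depending only on $n,s,b_0,b_1,c^*,d^*,M_\omega,L,M_\Omega,\beta,\sigma,\mu$, such that for $0<\varepsilon<\varepsilon^*$ there exist:

(1) a Cantor set $\D_*\subset\D$ with
\begin{equation}\label{measure}
\meas(\D\setminus\D_*)\le\varepsilon^{1/\alpha_0}+\meas\mathcal Z_\varepsilon,\qquad\alpha_0=31\Big(1+\frac{2d^*+2}\beta\Big),
\end{equation}
where the set
\[
\mathcal Z_\varepsilon=\{\rho\in\D:\ |\Omega_{1,\iota}(\rho)+\Omega_{1,\iota'}(\rho)|<\varepsilon^{1/31}\text{ for some }\iota,\iota'\}
\]
is empty if $M_\Omega<b_0+b_1$ or if $\tilde A_1^1=0$;

(2) for each $\rho\in\D_*$, a real analytic symplectic diffeomorphism $\Phi$ from $\Oc^s(\sigma/2,\mu/2)$ into $\Oc^s(\sigma,\mu)$, with $\|\Phi-id\|_s\le\varepsilon^{1/2}$, such that wherever $h$ is defined,
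\begin{equation}\label{conj}
(h+f)\circ\Phi=\la\omega_*(\rho),r\ra+\tfrac12\la\zeta,A_*(\rho)\zeta\ra+f_*.
\end{equation}
Here $\omega_*$ is real, $A_*$ is on normal form, and $f_*$ is real and holomorphic. The derivatives $\nabla_\theta f_*,\nabla_rf_*,\nabla_\zeta f_*,\nabla^2_\zeta f_*$ vanish at $r=\zeta=0$. Moreover,
\begin{equation}\label{shift}
|\omega_*-\omega|^{\D_*}\le\frac{2\varepsilon}{\mu^2},\qquad\|(A_*-A)_j^j\|^{\D_*}\le\frac{2\varepsilon}{\mu^2}j^{-\beta}.
\end{equation}
These differences are $C^1$ on $\D_*$ in the sense of Whitney, and their derivatives obey the same bounds.

In particular, for $\rho\in\D_*$ and $\theta\in\mathbb{T}^n$, the curve $t\mapsto\Phi(\theta+t\omega_*,0,0)$ is an analytic quasi-periodic solution of the system with Hamiltonian $h+f$.
\end{thm}

\begin{Remark}
The hypotheses of \cite[Theorem 2.1]{LQS} imply ours. That theorem assumes $\beta\le\min\{s/2,1/2\}$ and uses the norm \eqref{old}, which then dominates \eqref{new} by Lemma \ref{matrix}(i). Its parameter bounds are $C^1$ bounds in the sense of Whitney. With the usual meaning of such bounds (see \cite[Section 2]{G}), on which the measure estimates of \cite{LQS} also rely, they control difference quotients. The conclusion in \cite{LQS} has $j^{-\beta/2}$ in \eqref{shift}, and the larger exponent $32(1+d^*/\beta)(1+(4d^*+2)/\beta)$ in place of $\alpha_0$.
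\end{Remark}

\begin{Remark}
The set $\mathcal Z_\varepsilon$ is absent from the statement in \cite{LQS}. The proof there also needs a lower bound on $|\Omega_{1,\iota}+\Omega_{1,\iota'}|$, but the hypotheses do not provide one, and some correction is necessary. Take $n=1$, $\D=[0,1]$, $\omega=\rho$, $d_j=1$ and $\lambda_j=j-\frac{19}{20}$. Let $\tilde A_1^1=-\frac1{20}I$, let the other blocks of $\tilde A$ vanish, and let $f=\varepsilon p_{1,1}$. All the hypotheses of \cite{LQS} hold, with $L=1$ and $M_\Omega=\frac1{20}$. Yet $\dot q_{1,1}=\varepsilon$, so no orbit is bounded.
\end{Remark}

\subsection{Application to the nonlinear quantum harmonic oscillator}
The eigenvalues of $T$ are $\lambda_j=2j-2+d$, $j\ge1$. The eigenspace $E_j$ has dimension at most $j^{d-1}$, and we let $(\Psi_{j,\iota})_\iota$ be its orthonormal Hermite basis. Choose a set $\mathcal A=\{(j_b,\iota_b):1\le b\le n\}$ of tangential sites and actions $I_b>0$. The remaining sites form $\mathfrak L$. For $\rho\in\D=[0,1]^n$, let $M_\rho$ multiply $\Psi_{j_b,\iota_b}$ by $\rho_b$ and annihilate the other basis functions.

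We use the standard identification $\mathcal H^s:=D(T^s)=\{u\in H^{2s}:|x|^{2s}u\in L^2\}$, with equivalent norms \cite{YZ}. For $s>d/4$ it shows that $\mathcal H^s$ is an algebra embedded in $L^\infty$.

\begin{thm}\label{appl}
Let $s>d/4$, and let $\varepsilon>0$ be small enough in terms of $n,s,d,p,\mathcal A$ and $(I_b)$. There is a set $\D_*\subset\D$ with
\[
\meas(\D\setminus\D_*)\le\varepsilon^{1/(32(1+12d))}
\]
such that, for $\rho\in\D_*$, equation \eqref{nls} has a smooth quasi-periodic solution $u=\sum\xi_{j,\iota}(t)\Psi_{j,\iota}$. Its frequencies are $\omega_{*,b}=\lambda_{j_b}+\rho_b+O(\varepsilon)$, and
\[
|\xi_{j_b,\iota_b}(t)|^2=I_b+O(\varepsilon^{1/2}),\qquad\sum_{(j,\iota)\in\mathfrak L}j^{2s}|\xi_{j,\iota}(t)|^2=O(\varepsilon).
\]
\end{thm}

This contains \cite[Theorem 2.2]{LQS}, which also requires $s>d-2$ and has a weaker measure bound.

\begin{proof}
Take $\sigma=\frac12$ and $\mu=\frac12\min\{1,I_1,\dots,I_n\}$. The maps
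\[
u_\pm=\sum_b\sqrt{I_b+r_b}\,e^{\pm\mi\theta_b}\Psi_{j_b,\iota_b}+\sum_{\mathfrak L}\frac{p_{j,\iota}\pm\mi q_{j,\iota}}{\sqrt2}\Psi_{j,\iota}
\]
are bounded and holomorphic from $\Oc^s(\sigma,\mu)$ to $\mathcal H^s$. Substituting $u=u_+$ and $\bar u=u_-$ gives $H=h+f$ up to a constant, with
\[
\omega_b=\lambda_{j_b}+\rho_b,\qquad A=\Lambda,\qquad f=\frac\varepsilon{p+1}\int(u_+u_-)^{p+1}dx.
\]
So (A1) and (A2) hold, and $\mathcal Z_\varepsilon$ is empty. The algebra property gives $|f|+\|\nabla_\zeta f\|_s\le C\varepsilon$.

As a bilinear form, the $(i,j)$ block of $\nabla_\zeta^2f$ is a linear combination of integrals
\[
\varepsilon\int u_+^mu_-^{2p-m}\psi\psi'\,dx,\qquad\psi\in E_i,\quad\psi'\in E_j.
\]
Attach one factor $u_\pm$ to $\psi$ and one to $\psi'$, and bound the others in $L^\infty$. The Cauchy--Schwarz inequality and Lemma \ref{hermite} bound the block by $C\varepsilon(ij)^{-1/12}$. Thus $[f]\le C\varepsilon$ with $\beta=\frac16$. Theorem \ref{main}, with $d^*=d-1$ and $\alpha_0=31(1+12d)$, gives the solution and the estimates.

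The solution has the form $U(\omega_*t)$, where $U:\mathbb{T}^n\to\mathcal H^s$ is analytic and
\[
TU=-\mi\la\omega_*,\nabla_\theta\ra U-M_\rho U-\varepsilon|U|^{2p}U.
\]
By induction, $U\in C^\infty(\mathbb{T}^n,\mathcal H^{s+m})$ for every $m$.
\end{proof}

\section{Estimates on the matrix norm}
In Sections 3--7, constants $C$ and smallness conditions depend only on the quantities allowed for $\varepsilon^*$.

\begin{lem}\label{matrix}
(i) If $\beta\le s/2$, then $|M|_\beta\le|M|_{s,\beta}$.

(ii) If $\beta\le2s$, then $|\zeta\otimes\zeta'|_\beta\le\|\zeta\|_s\|\zeta'\|_s$.

(iii) With $W=\Lambda JB-BJ\Lambda$, we have $|MJB|_\beta\le C|M|_\beta(|B|_\beta+|W|_\beta)$.
\end{lem}

\begin{proof}
For (i), use $w^s\ge w^{2\beta}$ and
\[
(i\wedge j)\,w(i,j)^2\ge i\wedge j+|i-j|^2\ge\max\{i,j\}\ge\sqrt{ij}.
\]
Part (ii) follows from $|\zeta_j|\le j^{-s}\|\zeta\|_s$.

For (iii), note that $W_i^j=\lambda_iJB_i^j-\lambda_jB_i^jJ$. Since $J$ is unitary and $\lambda_i,\lambda_j>0$, the triangle inequality gives $\|W_i^j\|\ge b_1|i-j|\,\|B_i^j\|$. Hence
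\[
(ij)^{\beta/2}\sum_k\|M_i^k\|\|B_k^j\|\le C|M|_\beta(|B|_\beta+|W|_\beta)\sum_{k\ge1}\frac1{k^\beta(1+|k-j|)}.
\]
Each term of the last sum is at most $k^{-1-\beta}+(1+|k-j|)^{-1-\beta}$, so the sum is bounded uniformly in $j$.
\end{proof}

\section{Poisson bracket and Hamiltonian flow}
For $\frac12\le a\le1$, put $\Oc_a=\Oc^s(a\sigma,a\mu)$. Let $[f]_a$ be \eqref{norm} with the supremum taken over $\Oc_a$ and the weights $\mu,\mu^2$ unchanged. This norm is complete. We always assume $\frac12\le a-\delta<a\le1$. The distance from $\Oc_{a-\delta}$ to the complement of $\Oc_a$ is then at least $\delta/C$.

A locally bounded map into $Y_s$ with holomorphic components is holomorphic. So Cauchy's estimate applies to $f$, to $\nabla_\zeta f$, and block by block to $\nabla_\zeta^2f$. Integrals of families of functions are taken pointwise. They commute with derivatives by Cauchy's formula, so bounds in $[\cdot]_a$ may be integrated.

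Give $\theta,\zeta,r$ the degrees $0,1,2$. The \emph{jet} of $f$ is its part of degree at most two,
\[
f^T=f_\theta(\theta)+\la f_r(\theta),r\ra+\la f_\zeta(\theta),\zeta\ra+\tfrac12\la\zeta,f_{\zeta\zeta}(\theta)\zeta\ra.
\]
Let $\Gamma_Nf$ be the sum of the Fourier terms $\hat f(k)e^{\mi\la k,\theta\ra}$ with $|k|\le N$. The substitutions $(\theta,r,\zeta)\mapsto(\theta+\varphi,c^2r,c\zeta)$, with $\varphi$ real and $|c|=1$, preserve $[\cdot]_a$. Averaging over them shows that each homogeneous part and each Fourier term of $f$ has norm at most $[f]_a$. On $\Oc_{a-\delta}$, the $k$-th Fourier term gains a factor $e^{-|k|\sigma\delta}$. Thus, for $N\ge1$,
\begin{equation}\label{trunc}
\begin{gathered}
{[f^T]_a}\le3[f]_a,\qquad[\Gamma_Nf]_a\le CN^n[f]_a,\\
{[f-\Gamma_Nf]_{a-\delta}}\le C\delta^{-n}e^{-\sigma\delta N/2}[f]_a.
\end{gathered}
\end{equation}
It also follows that, for a jet $R$, the norm $[R]_a$ is equivalent to
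\begin{equation}\label{coef}
\sup_{|\Im\theta|<a\sigma}\max\big\{|R_\theta|^{\D},\ |R_r|^{\D},\ \|R_\zeta\|_s^{\D},\ \|R_{\zeta\zeta}\|_{Y_s\to Y_s}^{\D},\ |R_{\zeta\zeta}|_\beta^{\D}\big\}.
\end{equation}
The operator norm appears here because the gradient of the quadratic term is $R_{\zeta\zeta}\zeta$.

The \emph{normal part} of $f$ is
\[
\mathcal Pf=\hat f_\theta(0)+\la\hat f_r(0),r\ra+\tfrac12\la\zeta,A_f\zeta\ra,
\]
where $A_f$ is the block diagonal part of $\frac12\big(\hat f_{\zeta\zeta}(0)-J\hat f_{\zeta\zeta}(0)J\big)$. If $f$ is real, then $A_f$ is on normal form. Cauchy's estimate in $r$ and \eqref{coef} give
\begin{equation}\label{normal}
|\hat f_r(0)|^{\D},\ |A_f|_\beta^{\D}\le(a\mu)^{-2}[f]_a,\qquad[\mathcal Pf]_a\le C[f]_a.
\end{equation}

\subsection{Poisson bracket}
Call a point \emph{regular} if $\zeta\in Y_{s+1}$. Brackets with the unbounded Hamiltonians $h$ and $h_\Lambda=\frac12\la\zeta,\Lambda\zeta\ra$ are computed at regular points, and extended by continuity when possible. For a jet $S$,
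\begin{equation}\label{hL}
\{h_\Lambda,S\}=\la\Lambda JS_\zeta,\zeta\ra+\tfrac12\la\zeta,(\Lambda JS_{\zeta\zeta}-S_{\zeta\zeta}J\Lambda)\zeta\ra.
\end{equation}
We measure generating functions by
\[
[S]_a^+=[S]_a+\sum_{b=1}^n[\partial_{\theta_b}S]_a+[\{h_\Lambda,S\}]_a.
\]
Note that $\|X_S\|_s\le C[S]_a^+$ on $\Oc_a$.

\begin{lem}\label{bracket}
For every $f$ and every jet $S$,
\[
[\{f,S\}]_{a-\delta}\le C\delta^{-1}[f]_a[S]_a^+.
\]
\end{lem}

\begin{proof}
The bracket is bilinear, so the estimate for difference quotients follows from the estimate without parameters. Write $\nabla=\nabla_\zeta$, $B=S_{\zeta\zeta}$ and $S_b=\partial_{\theta_b}S$. Let $\partial_X$ denote the derivative along
\[
X_S=\big(S_r,\ -(S_b)_b,\ J(S_\zeta+B\zeta)\big).
\]
Then $\{f,S\}=\partial_Xf$, and the product rule gives
\begin{align*}
\nabla\{f,S\}&=\partial_X\nabla f-BJ\nabla f-\sum_b\partial_{r_b}f\,\nabla S_b,\\
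\nabla^2\{f,S\}&=\partial_X\nabla^2f+(\nabla^2f)JB-BJ\nabla^2f\\
&\quad-\sum_b\big(\partial_{r_b}f\,\nabla^2S_b+\partial_{r_b}\nabla f\otimes\nabla S_b+\nabla S_b\otimes\partial_{r_b}\nabla f\big).
\end{align*}
Each term contains at most one of the derivatives $\partial_X$ and $\partial_{r_b}$. By Cauchy's estimate these cost $C\delta^{-1}[S]_a^+$ and $C\delta^{-1}$ respectively. The term $BJ\nabla f$ is bounded in $Y_s$ by \eqref{coef}, and the tensor products are bounded by Lemma \ref{matrix}(ii). Finally, Lemma \ref{matrix}(iii) and \eqref{hL} bound $(\nabla^2f)JB$, and hence also its transpose $-BJ\nabla^2f$.
\end{proof}

\subsection{Hamiltonian flow}
\begin{lem}\label{flow}
Let $S$ be a real jet with $[S]_a^+/\delta$ small enough. For $0\le t\le1$, its flow $\Phi_S^t:\Oc_{a-\delta}\to\Oc_a$ is real, holomorphic and symplectic, and
\[
\|\Phi_S^t-id\|_s\le C[S]_a^+,\qquad[f\circ\Phi_S^t]_{a-\delta}\le2[f]_a.
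\]
The trajectory of a regular point is $C^1$ with values in the regular points, normed by $\|\cdot\|_{s+1}$, and
\begin{equation}\label{reg}
1+\|\zeta(t)\|_{s+1}\le e^{C[S]_a^+}\big(1+\|\zeta(0)\|_{s+1}\big).
\end{equation}
\end{lem}

\begin{proof}
The bound on $X_S$ gives the flow for complex times $|t|<2$, together with the first estimate. Put $\mathrm{ad}\,f=\{f,S\}$. Taylor's series in $t$ reads
\[
f\circ\Phi_S^t=\sum_{k\ge0}\frac{t^k}{k!}\,\mathrm{ad}^kf.
\]
Apply Lemma \ref{bracket} $k$ times, each time with loss $\delta/k$. Since $k^k\le e^kk!$,
\[
\frac1{k!}[\mathrm{ad}^kf]_{a-\delta}\le\big(Ce\,\delta^{-1}[S]_a^+\big)^k[f]_a\le2^{-k}[f]_a.
\]
This proves the second estimate.

As $\lambda_j$ is comparable to $j$, formulas \eqref{coef} and \eqref{hL} give
\[
\|S_\zeta\|_{s+1}+\|S_{\zeta\zeta}\|_{Y_{s+1}\to Y_{s+1}}\le C[S]_a^+.
\]
The equation $\dot\theta=S_r(\theta)$ determines $\theta(t)$ by itself. The linear equation $\dot\zeta=J(S_\zeta+S_{\zeta\zeta}\zeta)$ can then be solved in $Y_{s+1}$, and Gronwall's inequality gives \eqref{reg}.
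\end{proof}

\section{The KAM step}
From now on a normal form may include an additive constant depending on $\rho$. We call it \emph{admissible} if
\[
|\omega|^{\D}\le2M_\omega,\qquad|\rho-\rho'|\le2L|\omega(\rho)-\omega(\rho')|,\qquad|A-\Lambda|_\beta^{\D}\le2M_\Omega.
\]
Weyl's inequality for Hermitian matrices then gives
\begin{equation}\label{weyl}
|\Omega_{j,\iota}-\lambda_j|^{\D}\le2M_\Omega j^{-\beta}<b_1/4.
\end{equation}

In this section $h$ is admissible. The step depends on one small number $\eta>0$, through
\begin{equation}\label{par}
\delta=\frac1{\ln(1/\eta)},\qquad N=\delta^{-3},\qquad\kappa=\eta^{1/30}.
\end{equation}
We write $x\lessdot y$ for $x\le CN^Cy$. The hidden factor is thus a power of $\ln(1/\eta)$.

A parameter $\rho$ is \emph{non-resonant} if
\begin{align}
|\la k,\omega\ra+\la l,\Omega\ra|&\ge\kappa&&\text{for }k\in\mathbb{Z}^n,\ 0<|k|\le N,\ l\in\mathbb{Z}^{\mathfrak L},\ |l|\le2,\label{nr1}\\
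|\Omega_{1,\iota}+\Omega_{1,\iota'}|&\ge2\kappa&&\text{for all }\iota,\iota'.\label{nr2}
\end{align}
All objects below are defined and estimated on the whole of $\D$. Non-resonance is needed only for the identities \eqref{hom} and \eqref{stepid}.

\subsection{Homological equation}
\begin{lem}\label{homlem}
There is a linear operator $\mathcal S$ on jets, preserving degree and reality, such that $[\mathcal SR]_a^+\lessdot\kappa^{-2}[R]_a$ for every $a$, and
\begin{equation}\label{hom}
\{h,\mathcal SR\}+\Gamma_NR=\mathcal PR\qquad\text{for non-resonant }\rho.
\end{equation}
\end{lem}

\begin{proof}
Fix a real even Schwartz function $\chi$ such that $\int\chi(t)e^{\mi\nu t}dt$ equals $1$ for $\nu=0$ and vanishes for $|\nu|\ge1$. The flow of $h$ is
\[
\phi^\tau(\theta,r,\zeta)=(\theta+\tau\omega,\ r,\ e^{\tau JA}\zeta).
\]
Put $R^\circ=\Gamma_NR-\mathcal PR$, and define
\[
S=\mathcal SR=-\int_{\mathbb{R}}\chi(t)\int_0^{t/\kappa}R^\circ\circ\phi^\tau\,d\tau\,dt.
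\]
Each operation in this definition preserves degree and reality.

The blocks of $JA$ are real and skew-symmetric. For such matrices, $e^X$ is unitary and $\|e^X-e^Y\|\le\|X-Y\|$. So the blocks of $e^{\tau JA}$, and the numbers $e^{\mi\tau\la k,\omega\ra}$ with $|k|\le N$, have norm one and Lipschitz constant at most $CN|\tau|$ in $\rho$. Composition with $\phi^\tau$ multiplies the Fourier coefficients of $R^\circ$ by these factors and their transposes. By \eqref{trunc}--\eqref{normal},
\[
[R^\circ\circ\phi^\tau]_a\lessdot(1+|\tau|)[R]_a.
\]
Hence $[S]_a\lessdot\kappa^{-2}[R]_a$. The same bound holds for $\partial_{\theta_b}S$, because $S=\Gamma_NS$.

At regular points, $\{h,R^\circ\circ\phi^\tau\}=-\frac d{d\tau}R^\circ\circ\phi^\tau$. Therefore, for every $\rho$,
\begin{equation}\label{avg}
\{h,S\}+R^\circ=\int_{\mathbb{R}}\chi(t)\,R^\circ\circ\phi^{t/\kappa}\,dt.
\end{equation}
In particular, $[\{h,S\}]_a\lessdot\kappa^{-1}[R]_a$. Now
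\[
\{h_\Lambda,S\}=\{h,S\}+\la\omega,\nabla_\theta S\ra-\la(A-\Lambda)\zeta,J\nabla_\zeta S\ra.
\]
The last term has norm at most $C[S]_a$, since $A-\Lambda$ is bounded and block diagonal. This proves the bound on $[S]_a^+$.

It remains to show that the right side of \eqref{avg} vanishes at a fixed non-resonant $\rho$. By continuity, we may suppose that $\zeta$ has finitely many nonzero blocks. Use the variables $z,\bar z=(p\pm\mi q)/\sqrt2$, and diagonalize each block of $A$ unitarily. Then $R^\circ$ is a finite sum of monomials. The flow multiplies each of them by $e^{\mi\nu\tau}$, where $\nu=\la k,\omega\ra+\la l,\Omega\ra$ with $|k|\le N$ and $|l|\le2$. By the choice of $\chi$, it suffices to check that $|\nu|\ge\kappa$.

For $k\ne0$ this is \eqref{nr1}. For $k=0$, subtracting $\mathcal PR$ has removed the monomials $1$, $r_b$ and $z_{j,\iota}\bar z_{j,\iota'}$. So $\pm\nu$ is one of
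\[
\Omega_{i,\iota}-\Omega_{j,\iota'}\ \ (i\ne j),\qquad\Omega_{i,\iota}+\Omega_{j,\iota'},\qquad\tfrac12(\Omega_{j,\iota}+\Omega_{j,\iota}).
\]
By \eqref{weyl}, the differences have modulus at least $b_1/2\ge2\kappa$, and so do the sums with $(i,j)\ne(1,1)$. The remaining sums are covered by \eqref{nr2}.
\end{proof}

\subsection{New Hamiltonian}
\begin{lem}\label{step}
Let $\eta$ be small enough, $\frac34\le a\le1$ and $a_+=a-5\delta$. Let $f$ be real, with $[f]_a\le1$ and $[f^T]_a\le\eta$. Then there are real jets $R,S$ and a real function $f_+$ such that
\begin{gather*}
{[R-f^T]_{a_+}}\le\eta^{3/4}[f]_a,\qquad[f_+^T]_{a_+}\le\eta^{3/2},\\
{[R]_{a_+}},\ \ [S]^+_{a-2\delta},\ \ [f_+-f]_{a_+}\le\eta^{3/4}.
\end{gather*}
The map $\Phi=\Phi_S^1:\Oc_{a_+}\to\Oc_a$ satisfies $\|\Phi-id\|_s,\ \|D\Phi-I\|\le\eta^{3/4}$. For non-resonant $\rho$, at regular points,
\begin{equation}\label{stepid}
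(h+f)\circ\Phi=(h+\mathcal PR)+f_+.
\end{equation}
\end{lem}

\begin{proof}
Define an operator on jets by $\mathcal KR=\{f-f^T,\mathcal SR\}^T$. The bracket of terms of degrees $m$ and $m'$ has degree $m+m'-2$, and $f-f^T$ starts at degree three. So $\mathcal K$ raises the degree, and $\mathcal K^3=0$. Set
\[
R=(1+\mathcal K+\mathcal K^2)f^T,\qquad S=\mathcal SR.
\]
Then
\begin{equation}\label{tri}
R=f^T+\{f-f^T,S\}^T.
\end{equation}
By Lemmas \ref{bracket} and \ref{homlem}, each application of $\mathcal K$ lowers $a$ by $\delta$ and costs a factor $\lessdot\kappa^{-2}[f]_a$. Hence
\[
[R-f^T]_{a-2\delta}\lessdot\kappa^{-4}\eta\,[f]_a,\qquad[R]_{a-2\delta}+[S]_{a-2\delta}^+\lessdot\kappa^{-6}\eta=\eta^{4/5}.
\]
Lemma \ref{flow} therefore applies, and $\|\Phi-id\|_s\lessdot\eta^{4/5}$ on $\Oc_{a-3\delta}$. Cauchy's estimate gives the same bound for $D\Phi-I$ on $\Oc_{a_+}$.

For all $\rho\in\D$, define
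\begin{gather*}
G=\mathcal PR-\Gamma_NR+\{f,S\},\qquad Q=\int_0^1(1-t)\{G,S\}\circ\Phi_S^t\,dt,\\
f_+=f-\Gamma_NR+\{f,S\}+Q.
\end{gather*}
If $\rho$ is non-resonant, then $G=\{h+f,S\}$ by \eqref{hom}. Taylor's formula along a regular trajectory gives $(h+f)\circ\Phi=h+f+G+Q$, which is \eqref{stepid}.

Lemmas \ref{bracket} and \ref{flow} give, in turn,
\[
[G]_{a-3\delta}\lessdot\eta^{4/5},\qquad[Q]_{a_+}\lessdot\eta^{8/5},\qquad[f_+-f]_{a_+}\lessdot\eta^{4/5}.
\]
By \eqref{tri},
\[
f_+^T=(R-\Gamma_NR)+\{f^T,S\}^T+Q^T.
\]
Since $\delta N=\ln^2(1/\eta)$, we have $e^{-\sigma\delta N/2}\le\eta$. So the first term is $\lessdot\eta^{9/5}$ by \eqref{trunc}. The second is $\lessdot\eta^{9/5}$ by Lemma \ref{bracket}. Thus $[f_+^T]_{a_+}\lessdot\eta^{8/5}$. As $\frac45>\frac34$ and $\frac85>\frac32$, the logarithmic factors are absorbed when $\eta$ is small.
\end{proof}

\section{Iteration and convergence}
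Let $h_0=h$ and $f_0=f$ be as in Theorem \ref{main}, with $\varepsilon$ small. Put
\[
\eta_0=3\varepsilon,\qquad\eta_{m+1}=\eta_m^{3/2},\qquad a_0=1,\qquad a_{m+1}=a_m-5\delta_m,
\]
where $\delta_m,N_m,\kappa_m$ are given by \eqref{par}. Since $\sum5\delta_m=15\delta_0$, we have $a_m\ge\frac34$ for all $m$.

\subsection{Iteration lemma}
\begin{lem}\label{iter}
Lemma \ref{step} can be applied successively to $(h_m,f_m,\eta_m,a_m)$ for all $m\ge0$, producing $R_m,S_m,\Phi_m,f_{m+1}$ and $h_{m+1}=h_m+\mathcal PR_m$. The coefficients of $h_m$ satisfy
\begin{equation}\label{shiftm}
|\omega_m-\omega|^{\D},\ |A_m-A|_\beta^{\D}\le2\varepsilon\mu^{-2}.
\end{equation}
\end{lem}

\begin{proof}
The first step is possible by \eqref{trunc}. Suppose that $m\ge1$ steps have been made. Then $[f_m^T]_{a_m}\le\eta_m$ and $[f_m]_{a_m}\le\varepsilon+\sum\eta_i^{3/4}\le1$. Moreover,
\[
h_m=h+\mathcal Pf+\mathcal P\Big(R_0-f^T+\sum_{1\le i<m}R_i\Big).
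\]
On $\Oc_{3/4}$, the expression in parentheses has norm at most
\[
\eta_0^{3/4}\varepsilon+\sum_{i\ge1}\eta_i^{3/4}\le C\varepsilon^{9/8}.
\]
By \eqref{normal}, both quantities in \eqref{shiftm} are at most $\varepsilon\mu^{-2}+C\varepsilon^{9/8}$. This proves \eqref{shiftm}. In particular $h_m$ is admissible, so the next step is possible.
\end{proof}

\subsection{Convergence}
The series $\sum R_m$ and the sequence $f_m$ converge in $[\cdot]_{3/4}$. So $\omega_m$ and $A_m$ converge on all of $\D$, to limits $\omega_*$ and $A_*$ that satisfy \eqref{shiftm}. This gives \eqref{shift}. Let $f_*$ be the limit of $f_m$ plus the limit of the additive constants of $h_m$. Since $f_m^T\to0$, the jet of $f_*$ is constant.

Put $\Phi^m=\Phi_0\circ\dots\circ\Phi_{m-1}:\Oc_{a_m}\to\Oc_1$. Lift $\theta$ to $\mathbb{C}^n$, so that the domains are convex. The chain rule and the mean value theorem give
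\[
\|D\Phi^m-I\|\le\prod_i(1+\eta_i^{3/4})-1\le\tfrac12,\qquad\|\Phi^{m+1}-\Phi^m\|_s\le2\eta_m^{3/4}.
\]
Hence $\Phi^m$ converges uniformly on $\Oc_{3/4}$ to a real holomorphic symplectic map $\Phi$ into $\Oc_1$, with
\[
\|\Phi-id\|_s\le C\varepsilon^{3/4}\le\varepsilon^{1/2},\qquad\|D\Phi-I\|\le\tfrac12.
\]
Since $\Phi-id$ is periodic in $\theta$, the last bound makes $\Phi$ a diffeomorphism onto its image.

Let $\D_\infty$ be the set of parameters that are non-resonant at every step, and fix $\rho\in\D_\infty$. At a regular point, $(h+f)\circ\Phi^m=h_m+f_m$. By \eqref{reg}, the $\zeta$-components of $\Phi^m$ at this point are bounded in $Y_{s+1}$. They converge in $Y_s$, hence also in $Y_{s+1/2}$, where $h$ is continuous. Letting $m\to\infty$ proves \eqref{conj} at regular points.

For fixed $\theta$, the $\zeta$-component of each $\Phi^m$, and so of $\Phi$, is affine in $\zeta$. It is continuous on $Y_s$ and on $Y_{s+1}$, hence on the intermediate spaces by interpolation. By density, \eqref{conj} extends to $\zeta\in Y_{\max\{s,1/2\}}$, which is the domain of $h$.

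By \eqref{reg}, $\Phi$ is also holomorphic on regular points for the norm $\|\cdot\|_{s+1}$. We may thus differentiate \eqref{conj} in regular directions, which are dense. Let $H_*$ be the right side of \eqref{conj}. Since $D\Phi$ is symplectic and invertible, we obtain $X_{h+f}\circ\Phi=D\Phi\,X_{H_*}$ at regular points. At $r=\zeta=0$ we have $X_{H_*}=(\omega_*,0,0)$. So $t\mapsto\Phi(\theta+t\omega_*,0,0)$ is a solution.

\section{Measure estimate}
Put $\gamma=\beta/(\beta+2d^*+2)$, so that $\alpha_0=31/\gamma$.

\begin{lem}\label{meas}
If $h$ is admissible and $\eta$ is small, then \eqref{nr1} fails on a set of measure $\lessdot\kappa^\gamma$.
\end{lem}

\begin{proof}
We first show that, if $k\ne0$ and $g:\D\to\mathbb{R}$ has Lipschitz constant at most $4M_\Omega$, then
\begin{equation}\label{strip}
\meas\{\rho:\ |\la k,\omega(\rho)\ra+g(\rho)|<t\}\le Ct.
\end{equation}
Choose $v\in\{\pm1\}^n$ with $\la k,v\ra=|k|$. If $\rho,\rho'$ lie in this set and $\omega(\rho)-\omega(\rho')=yv$, then
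\[
2t\ge(|k|-8M_\Omega L)|y|\ge|y|/3.
\]
So the image of the set under $\omega$ meets each line parallel to $v$ in a set of diameter at most $6t$. This image lies in the ball of radius $2M_\omega$, so it has measure at most $Ct$ by Fubini's theorem. Since $\omega^{-1}$ is $2L$-Lipschitz, \eqref{strip} follows.

Let $K=\kappa^{-\gamma/\beta}$. Consider first the vectors $l$ supported in the blocks $j\le2K$. There are at most $CK^{2d^*+2}$ of them. By \eqref{weyl}, we may use \eqref{strip} with $g=\la l,\Omega\ra$. Summing over $k$ and $l$, these resonances have measure $\lessdot K^{2d^*+2}\kappa=\kappa^\gamma$.

Suppose next that \eqref{nr1} fails for an $l$ involving a block beyond $2K$. Then $|\la l,\Omega\ra|\le CN$, while $N/K\to0$ as $\eta\to0$. By \eqref{weyl}, this forces $\la l,\Omega\ra=\Omega_{i,\iota}-\Omega_{j,\iota'}$ with $|i-j|\le CN$ and $i,j\ge K$. Consequently
\[
|\la k,\omega\ra+b_1(i-j)|<\kappa+4M_\Omega K^{-\beta}\le C\kappa^\gamma.
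\]
This condition depends only on the pair $(k,i-j)$, and there are at most $CN^{n+1}$ such pairs. Applying \eqref{strip} with constant $g$ completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
If $\rho\notin\mathcal Z_\varepsilon$, then \eqref{nr2} holds at every step. Indeed, by \eqref{shiftm} and Weyl's inequality, its left side is at least $\varepsilon^{1/31}-4\varepsilon\mu^{-2}\ge2\kappa_0\ge2\kappa_m$. Lemma \ref{meas} now gives
\[
\meas\big(\D\setminus(\D_\infty\cup\mathcal Z_\varepsilon)\big)\le\sum_{m\ge0}CN_m^C\eta_m^{\gamma/30}\le\tfrac12\varepsilon^{\gamma/31}.
\]
The bound $\Omega_{1,\iota}\ge b_0+b_1-\|\tilde A_1^1\|$ shows that $\mathcal Z_\varepsilon$ is empty in the two cases stated.

Only the Whitney regularity remains. We use a classical theorem: a Lipschitz function on a subset of $\mathbb{R}^n$ agrees with a $C^1$ function on $\mathbb{R}^n$ outside a set of arbitrarily small measure \cite[Sections 3.1.1 and 6.6.1]{EG}. Apply it to the countably many entries of $\omega_*-\omega$ and $A_*-A$. We obtain a measurable set $E\subset\D_\infty$, with $\meas(\D_\infty\setminus E)\le\frac14\varepsilon^{\gamma/31}$, on which all these entries agree with $C^1$ functions.

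At a density point of $E$, every directional derivative is a limit of difference quotients within $E$. It therefore obeys the Lipschitz bounds \eqref{shift}. Take for $\D_*$ a Cantor set of density points in $E$ with $\meas(E\setminus\D_*)\le\frac14\varepsilon^{\gamma/31}$, or the empty set if $E$ is null. Then \eqref{measure} holds.
\end{proof}

\section{Appendix}
Let $\varphi_k$, $k\ge0$, be the $L^2$-normalized Hermite functions on $\mathbb{R}$. We use the classical bound $\|\varphi_k\|_{L^\infty}\le C(1+k)^{-1/12}$; see \cite{KT}. The reduction to one dimension below is a known device from local smoothing estimates for $T$; compare \cite{BR}.

\begin{lem}\label{hermite}
Let $s>d/4$. For $u\in\mathcal H^s$ and $\psi\in E_j$,
\[
\|u\psi\|_{L^2}\le C(d,s)\,j^{-1/12}\|u\|_{\mathcal H^s}\|\psi\|_{L^2}.
\]
\end{lem}

\begin{proof}
Write $\psi=\sum c_k\varphi_{k_1}(x_1)\cdots\varphi_{k_d}(x_d)$, where the sum is over $k_1+\dots+k_d=j-1$. Split it into $d$ orthogonal parts, according to the first position at which $k$ has its largest entry. By symmetry, it suffices to treat a sum in which $1+k_1\ge j/d$ for every term.

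Put $x=(x_1,x')$. The indices $k_2,\dots,k_d$ determine $k_1$, so the terms are orthogonal in $x'$ for each $x_1$. Hence
\[
\int|\psi(x_1,x')|^2dx'=\sum|c_k|^2\varphi_{k_1}(x_1)^2\le Cj^{-1/6}\|\psi\|_{L^2}^2.
\]
It follows that
\[
\|u\psi\|_{L^2}^2\le Cj^{-1/6}\|\psi\|_{L^2}^2\int\|u(x_1,\cdot)\|_{L^\infty}^2\,dx_1.
\]
By the Sobolev embedding in $x'$, the last integral is at most $C\|u\|_{H^{2s}}^2$.
\end{proof}

\end{document}
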